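\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\T{{\sf T}}
\def\cT{\check{\sf T}}
\def\TS{{\bf T}_0}
\def\eps{\varepsilon}
\def\Res{\operatorname{Res}}

\begin{document}
\begin{center}
{\LARGE\bf Hodge loci of two linear cycles\\[2pt] in an arbitrary smooth hypersurface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute periods of higher pole order of a linear cycle in a smooth hypersurface of even dimension and degree $d$, and use them to find equations for the Hodge locus of a combination of two linear cycles. For $d\geq 6$ we determine this locus as an analytic scheme, for every smooth hypersurface, every position of the cycles and all coefficients. For the sum of the two cycles we do the same in every degree, except for cubics in which the cycles meet in codimension two. In all these cases we obtain the variational Hodge conjecture with no genericity assumption. For special quartics, including the Fermat quartic, the Hodge locus has a second component, along which the class is represented by a determinantal cycle.
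\end{abstract}

\section{Introduction}
Fix an even number $n=2k\geq 2$ and a degree $d\geq 2+\frac4n$, and put $\sigma:=(k+1)(d-2)$, so that $\sigma\geq d\geq 3$. Let $S$ be the homogeneous coordinate ring of $\P^{n+1}$. In suitable coordinates $(u_0,\dots,u_k,v_0,\dots,v_k)$, a smooth hypersurface of degree $d$ containing a linear cycle is
$$
X:\ f=u_0F_0+\cdots+u_kF_k=0,\qquad \Pi:\ u_0=\cdots=u_k=0 .
$$
For $A\in S$ of degree $jd-n-2$, $j\geq1$, we put
$$
\omega_A:=(j-1)!\ {\rm Residue}\left(\frac{A\,\Omega}{f^j}\right)\in H^n_{\rm dR}(X),
$$
where $\Omega$ is the contraction of $du\wedge dv$ with the Euler vector field. Our starting point is the following formula, in which $\Res$ is the Grothendieck residue, see \S\ref{s:res}.

\begin{theo}\label{t:per}
For $\alpha\in\N^{k+1}$ and $B\in S$ of degree $\sigma+|\alpha|(d-1)$ we have
$$
\int_\Pi\omega_{u^\alpha B}=\kappa\cdot\alpha!\cdot
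\Res\left[\frac{B(0,v)}{F_0(0,v)^{\alpha_0+1},\dots,F_k(0,v)^{\alpha_k+1}}\right],
$$
where $\kappa=\pm(2\pi\sqrt{-1})^{k}$ and the sign depends only on $n$.
\end{theo}

The case $\alpha=0$ is due to Movasati and Villaflor \cite[Theorem 1]{MV} for the Fermat variety, and, in another form, to Villaflor \cite[Theorem 1.2]{Vi} in general. The periods with $\alpha\neq0$ give information on Hodge loci beyond their tangent spaces.

Now let $X$ be any smooth hypersurface containing two distinct linear cycles $\Pi,\check\Pi$ of dimension $k$. Write $\Pi\cap\check\Pi=\P^m$, $m\geq-1$, and $c:=k-m$. Choose coordinates $(x,w,y,z)$, where $x,y$ are blocks of $c$ variables and $w,z$ are blocks of $m+1$ variables, such that
\begin{equation}\label{e:f}
\Pi:\ x=w=0,\qquad \check\Pi:\ y=w=0,\qquad
f=\sum_{i,j=1}^c x_iQ_{ij}y_j+\sum_{l=1}^{m+1}w_lP_l ,
\end{equation}
with the matrix $Q$ independent of $w$. A bar denotes restriction to $x=y=w=0$. As $X$ is smooth, $R:=\C[z]/(\bar P_1,\dots,\bar P_{m+1})$ is a graded Artinian ring. For $a,b\in\Q\setminus\{0\}$ we put
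$$
\delta:=a[\Pi]+b[\check\Pi],\qquad \tau:=a+(-1)^cb,\qquad \eps:=d-c(d-2).
$$
We have $\eps\geq0$ only if $c=1$ or $(d,c)=(3,2),(3,3),(4,2)$.

Let $\T\subset S_d$ be the space of smooth hypersurfaces $X_t=\{f_t=0\}$, let $0\in\T$ be the point corresponding to $X$, and let $V_\delta\subset(\T,0)$ be the Hodge locus of $\delta$ with its scheme structure, see \S\ref{s:var}. It contains the germ $\cT$ along which $\Pi$ and $\check\Pi$ deform to linear cycles meeting in dimension $m$. This germ is smooth, and for $t\in\cT$ one can write $f_t$ in the form \eqref{e:f}, with coordinates, $Q_t$ and $P_t$ holomorphic in $t$, see \S\ref{s:two}. We say that the \emph{variational Hodge conjecture} \cite[page 103]{Gro} holds for $\delta$ at $X$ if the parallel transport $\delta_t$ is the class of an algebraic cycle with rational coefficients for all $t\in V_\delta$ near $0$. Our main result is the following, in which $\TS$ denotes the Zariski tangent space at $0$.

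\begin{theo}\label{t:main}
Let $X$ be any smooth hypersurface containing $\Pi$ and $\check\Pi$.
\begin{enumerate}
\item $\TS V_\delta/\TS\cT\cong\{q\in R_\eps\mid \tau\, q\det\bar Q=0 \text{ in } R\}$. The schemes $V_\delta$ and $\cT$ are equal if and only if this space is zero. In particular they are equal if $\eps<0$.
\item If $\tau=0$, then $V_\delta$ is smooth. It consists of the hypersurfaces $f_t-q\det Q_t=0$, with $t\in\cT$ and $q\in\C[z]_\eps$ small.
\item If $c=1$, $d\geq6$ and $a\neq b$, then
$$
V_\delta\cong\{(t,q)\in\cT\times\C[z]_2\mid q\,\bar Q_t\in(\bar P_t),\ \ q^2=0\}.
$$
\item If $c=2$, $d=4$ and $a=b$, then
$$
V_\delta\cong\{(t,q)\in\cT\times\C\mid q\det\bar Q_t\in(\bar P_t),\ \ q^2\,\bar Q_t=0\}.
$$
\end{enumerate}
The last two are isomorphisms of germs of analytic schemes which identify $\cT$ with $\{q=0\}$. In items 2, 3 and 4 the variational Hodge conjecture holds for $\delta$ at $X$.
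\end{theo}

A condition $h\in(\bar P_t)$ stands for the vanishing of the coordinates of $h$ in a holomorphic basis of $\C[z]/(\bar P_t)$.

\begin{coro}\label{c:vhc}
The variational Hodge conjecture holds at every smooth hypersurface containing $\Pi$ and $\check\Pi$
\begin{enumerate}
\item for all classes $a[\Pi]+b[\check\Pi]$, if $d\geq6$ or $n\leq4$;
\item for $[\Pi]+[\check\Pi]$ and all triples $(n,d,m)$ with $(d,m)\neq(3,\frac n2-2)$.
\end{enumerate}
If $d\geq6$, then the underlying variety of $V_\delta$ is $\cT$, unless $c=1$ and $a=b$.
\end{coro}

\begin{coro}\label{c:comp}
\begin{enumerate}
\item Let $c=1$, $d\geq6$ and $a\neq b$. If $n=2$, then $V_\delta\cong\cT\times{\rm Spec}\,\C[s]/(s^2)$. If $n\geq4$, then $V_\delta$ is generically reduced, and it has an embedded component through $0$ if and only if multiplication by $\bar Q$ is not injective on $R_2$.
\item Let $c=2$, $d=4$, $a=b$ and $n\geq4$. If $\bar Q\neq0$, then the underlying variety of $V_\delta$ is $\cT$. If $\bar Q=0$, then it has exactly one more component, which is smooth of dimension $\dim\cT+1-2k(k-1)$.
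\end{enumerate}
\end{coro}

The pairs of linear cycles in the Fermat variety used in \cite{MV} have $\bar Q=0$, so both kinds of extra component occur at the Fermat point.

In \cite[Theorem 2]{MV} the equality $V_\delta=\cT$ is verified by computer for $a=b$, for general $X$, and for a finite list of triples $(n,d,m)$, all with $\eps<0$. Villaflor \cite{Vi} proved it in the whole range $\eps<0$, for the Fermat variety and for general $X$, and Kloosterman \cite{K1} proved it in this range for every $X$. For $\eps\geq0$, Kloosterman \cite{K1,K2} obtains the equality for general $X$, for $n$ large enough and for all but finitely many $b/a$. For $c=1$, $d\geq6$ and $n\geq4$ he needs only $X$ general and $a\neq b$. Much of item 2 is known: for $c=1$ it concerns a complete intersection cycle, and for $(d,c)=(3,3),(4,2)$ see \cite{K1}. We include a short uniform proof.

Our contribution is the formula in item 1 and, above all, items 3 and 4. They apply also at the special hypersurfaces, where the tangent space does not determine the Hodge locus. At such points the following was known. For surfaces with $c=1$, $d\geq5$ and $a\neq b$ the locus is non-reduced, by work of Maclean \cite{Ma} and Dan, see \cite[\S3]{K2}. It is not smooth at the Fermat point in many cases, by Movasati \cite{Mo} and by Duque and Villaflor \cite{DV}. Kloosterman \cite{K1} shows that it is reducible at certain cubics and quartics. In \cite{K2} he expects embedded components for $c=1$, and Corollary \ref{c:comp} confirms this for $d\geq6$.

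We do not prove the variational Hodge conjecture for all $a,b$ and all $X$ when $d\leq5$ and $n\geq6$. In \S\ref{s:low} we prove it outside an explicit closed set of hypersurfaces, and we show that the bound $d\geq6$ in the last assertion of Corollary \ref{c:vhc} is optimal. For the sum $[\Pi]+[\check\Pi]$, only a proper closed subset of the cubics with $m=\frac n2-2$ is left open.

The proof of Theorem \ref{t:main} has three steps. We first use Theorem \ref{t:per} to compute the linear and quadratic terms of the equations of $V_\delta$ along the whole of $\cT$. The use of quadratic terms goes back to Maclean \cite{Ma}, and that of Taylor series of periods to Movasati \cite{Mo}. These terms give an upper bound for the normal cone of $\cT$ in $V_\delta$. Finally we construct families inside $V_\delta$ which attain the bound, so that no higher term has to be computed.

\section{Variation of periods}\label{s:var}
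By Griffiths' theorem \cite{Gri}, the forms $\omega_A$ with $\deg A\leq\sigma-d$ span $F^{k+1}H^n_{\rm dR}(X)$, and for every partial derivative $\partial$ we have
\begin{equation}\label{e:red}
\omega_{A\cdot\partial f}=\omega_{\partial A}.
\end{equation}
The Hodge locus $V_\delta\subset(\T,0)$ is the analytic scheme defined by the functions $t\mapsto\int_{\delta_t}\omega_A$ with $\deg A\leq\sigma-d$. It does not change if we add to $\delta$ a multiple of $[Z_\infty]$, where $Z_\infty$ is a section of $X$ by a linear $\P^{k+1}$.

A period is the integral of a rational form over a tube, and the tube can be kept fixed when $f$ varies a little. Expanding $(f-g)^{-j}$ we get
\begin{equation}\label{e:taylor}
\int_{\delta_{f-g}}\omega_A=\sum_{i\geq0}\frac1{i!}\int_{\delta_f}\omega_{Ag^i}
\end{equation}
for small $g\in S_d$, locally uniformly in $f$. In particular
\begin{equation}\label{e:tan}
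\TS V_\delta=\Big\{g\in S_d\ \Big|\ \int_\delta\omega_{Ag}=0\ \text{ for all }A\in S_{\sigma-d}\Big\}.
\end{equation}
We will use repeatedly that a germ of an analytic scheme which contains a smooth germ with the same tangent space is equal to that germ.

\section{Grothendieck residues}\label{s:res}
Let $G=(G_1,\dots,G_r)$ be homogeneous polynomials in $v_1,\dots,v_r$ whose only common zero is the origin, and let
$$
\Res\left[\frac BG\right]:=\frac1{(2\pi\sqrt{-1})^r}\int_{|G_1|=\eta_1,\dots,|G_r|=\eta_r}\frac{B\,dv_1\wedge\dots\wedge dv_r}{G_1\cdots G_r}.
$$
For $r=0$ this is the identity of $\C$. We need the following facts, see \cite[Chapter 5]{GH}.
\begin{itemize}
\item \emph{Duality.} The residue vanishes on the ideal $(G)$ and in all degrees other than $\sum(\deg G_i-1)$. The pairing $(B,B')\mapsto\Res[BB'/G]$ on $\C[v]/(G)$ is perfect.
\item \emph{Transformation law.} If $G'=MG$ is another such system, where $M$ is a matrix of polynomials, then $\Res[B\det M/G']=\Res[B/G]$.
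\item If $G_1=v_1$, then one may set $v_1=0$ and omit $G_1$.
\end{itemize}
We write $G^{(i)}$ for the system obtained by replacing $G_i$ with $G_i^2$. Thus $\Res[BG_i/G^{(i)}]=\Res[B/G]$.

Suppose that the coefficients of $G$ lie in the local ring $\O$ of a complex manifold, and that the hypothesis on $G$ holds at the base point. In each degree the Koszul complex is a complex of finite free $\O$-modules which is a resolution at the closed point. Hence $\O[v]/(G)$ is free, and the Koszul complex is a resolution after any base change. The residue is holomorphic in the parameters. It therefore extends linearly to $K[v]$ for every $\O$-algebra $K$, and the facts above remain true over $K$. Moreover, if all $G_i$ have degree $d-1$, then
\begin{equation}\label{e:syz}
\textstyle\sum B_iG_i=0,\quad B_i\in K[v],\quad\deg B_i<d-1\quad\Longrightarrow\quad B_i=0\ \text{ for all } i.
\end{equation}

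\section{Proof of Theorem \ref{t:per}}
If $g\in(u)_d$, then $\Pi$ lies in $f-sg=0$ for all $s$. By \eqref{e:taylor} we get $\int_\Pi\omega_{Ag^{j+1}}=0$ for all $A\in S_{\sigma-d}$ and $j\geq0$. By polarization, the products $Ag^{j+1}$ span the part of degree $\sigma+jd$ of the ideal $(u)^{j+1}$. Therefore
$$
\lambda_\alpha(B):=\int_\Pi\omega_{u^\alpha B}
$$
depends only on $B(0,v)$. We regard $\lambda_\alpha$ as a linear form on $\C[v]_{\sigma+|\alpha|(d-1)}$, and write $F_i$ for $F_i(0,v)$. This polynomial is the restriction of $\partial f/\partial u_i$ to $\Pi$, and the other partial derivatives of $f$ vanish on $\Pi$. Hence the $F_i$ have no common zero in $\Pi$.

For $B\in\C[v]$, formula \eqref{e:red} with $\partial=\partial/\partial u_i$ gives
$$
\lambda_\alpha(F_iB)=\alpha_i\,\lambda_{\alpha-e_i}(B),
$$
where $e_i$ is the $i$-th unit vector and the right hand side is zero if $\alpha_i=0$. So $\lambda_\alpha$ vanishes on the ideal $(F_0^{\alpha_0+1},\dots,F_k^{\alpha_k+1})$, and $\lambda_\alpha(F^\alpha B)=\alpha!\,\lambda_0(B)$. By duality $\lambda_\alpha$ is a multiple of the residue in the theorem. By the transformation law the factor is $\alpha!\,\kappa(f)$, with $\kappa(f)$ independent of $\alpha$ and holomorphic in $f$.

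Now differentiate the identity $\lambda_0(B)=\kappa(f)\Res[B/F]$ along $f-su_iG$, $G\in S_{d-1}$. By \eqref{e:taylor} the derivative of the left hand side is $\lambda_{e_i}(GB)=\kappa(f)\Res[GB/F^{(i)}]$. The derivative of the right hand side is the same number plus $\dot\kappa\Res[B/F]$. Hence $\kappa$ is constant on the connected set of smooth $f\in(u)_d$. Its value is read off from \cite[Theorem 1]{MV}, applied to the Fermat polynomial $\sum_i\big((u_i+\zeta v_i)^d+v_i^d\big)$ with $\zeta=e^{\pi\sqrt{-1}/d}$. For $B=(v_0\cdots v_k)^{d-2}$ that theorem gives $\lambda_0(B)=\pm(2\pi\sqrt{-1})^k(\zeta/d)^{k+1}$, with a sign depending only on $n$, whereas $\Res[B/F]=(-\zeta/d)^{k+1}$. \qed

\section{A residue computation for two linear cycles}\label{s:two}
We return to \eqref{e:f}. Let $\Delta:=\det Q$, let $Q^*$ be the adjugate of $Q$, so that $Q^*=1$ if $c=1$, and put
$$
F_i:=\sum_jQ_{ij}y_j,\quad \check F_j:=\sum_ix_iQ_{ij},\quad
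I:=(x,w,F,P),\quad \check I:=(y,w,\check F,P).
$$
Since $X$ is smooth, the $n+2$ generators of $I$ form a regular sequence, and so do those of $\check I$. We have $S/(I+\check I)=R$. By Theorem \ref{t:per}, \eqref{e:tan} and duality, $\TS V_{[\Pi]}=I_d$ and $\TS V_{[\check\Pi]}=\check I_d$. The next lemma is known, see \cite[\S3]{K1}. We include a proof because it supplies our coordinates.

\begin{lemm}\label{l:T}
The germ $\cT$ is smooth, and $\TS\cT=(I\cap\check I)_d$.
\end{lemm}
\begin{proof}
Let $\mathfrak a=(x_iy_j,w_l)$ be the ideal of $\Pi\cup\check\Pi$, and let $g\in(I\cap\check I)_d$. Write
$$
g|_\Pi=\sum\beta_iF_i+\sum\ell_lP_l,\qquad g|_{\check\Pi}=\sum\gamma_j\check F_j+\sum\check\ell_lP_l
$$
with linear coefficients. By \eqref{e:syz}, $\ell_l$ and $\check\ell_l$ agree on $\P^m$, so they are restrictions of a single linear form $\ell_l$. Then $g-\sum\beta_i\partial_{x_i}f-\sum\gamma_j\partial_{y_j}f-\sum\ell_l\partial_{w_l}f$ lies in $\mathfrak a$. Since also $f\in\mathfrak a$, the image of the differential at $(1,f)$ of the action map ${\rm SL}(n+2)\times\mathfrak a_d\to S_d$ contains $(I\cap\check I)_d$. Near $(1,f)$ this map takes values in $\cT\subset V_{[\Pi]}\cap V_{[\check\Pi]}$, and the tangent space of the last scheme is $(I\cap\check I)_d$. Hence there is a smooth germ $H\subset({\rm SL}(n+2),1)$ such that $H\times(\mathfrak a_d,f)$ maps isomorphically onto $V_{[\Pi]}\cap V_{[\check\Pi]}=\cT$.
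\end{proof}

From now on, polynomials attached to $t\in\cT$ are written in the moving coordinates given by the factor $H$. Then $f_t$ has the form \eqref{e:f}, and $Q_t,P_t$ can be chosen to depend linearly on the factor $\mathfrak a_d$. The coefficients of $\bar Q_t$ and $\bar P_t$ are part of a coordinate system on $\cT$.

We drop the index $t$ and regard all these polynomials as having coefficients in $\O:=\O_{\cT,0}$. For an $\O$-algebra $K$ we thus have ideals $I,\check I\subset S\otimes K$ and the ring $R^K:=K[z]/(\bar P)$. Put
$$
b':=(-1)^cb,\qquad \langle A\rangle:=\frac1\kappa\int_{\delta_t}\omega_A\in\O,
$$
so that $\tau=a+b'$, and extend the bracket $K$-linearly. Exchanging $x$ and $y$ multiplies $\Omega$ by $(-1)^c$. So Theorem \ref{t:per} gives, for $B$ of degree $\sigma$, $\sigma+d-2$ and $\sigma+d-1$ respectively,
\begin{align}
\langle B\rangle&=a\Res_\Pi\Big[\frac B{F,P}\Big]+b'\Res_{\check\Pi}\Big[\frac B{\check F,P}\Big],\label{e:b0}\\
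\langle x_iy_jB\rangle&=a\Res_\Pi\Big[\frac{y_jB}{F^{(i)},P}\Big]+b'\Res_{\check\Pi}\Big[\frac{x_iB}{\check F^{(j)},P}\Big],\label{e:b1}\\
\langle w_lB\rangle&=a\Res_\Pi\Big[\frac B{F,P^{(l)}}\Big]+b'\Res_{\check\Pi}\Big[\frac B{\check F,P^{(l)}}\Big].\label{e:b2}
\end{align}
The subscripts mean that we restrict to $\Pi$ and $\check\Pi$, with coordinates $(y,z)$ and $(x,z)$. As $F=Qy$ and $\check F=Q^{\sf t}x$, the transformation law gives
\begin{equation}\label{e:delta}
\Res_\Pi\Big[\frac{B\Delta}{F,P}\Big]=\Res\Big[\frac{\bar B}{\bar P}\Big]=\Res_{\check\Pi}\Big[\frac{B\Delta}{\check F,P}\Big],
\end{equation}
and the same holds with $P^{(l)}$ in place of $P$. Finally, we fix a complement $C$ of $\TS\cT$ in $S_d$.

\begin{lemm}\label{l:lin}
Let $K$ be an $\O$-algebra and $g\in S_d\otimes K$. We have $\langle Ag\rangle=0$ for all $A\in S_{\sigma-d}$ if and only if there is $q\in R^K_\eps$ such that
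$$
g\equiv b'q\Delta\pmod I,\qquad g\equiv-aq\Delta\pmod{\check I}.
$$
This $q$ is unique, and we call it the \emph{type} of $g$. An element $q\in R_\eps^K$ is a type if and only if $\tau q\bar\Delta=0$ in $R^K$, and then it is the type of exactly one $g\in C\otimes K$.
\end{lemm}
\begin{proof}
We write $S$ for $S\otimes K$. By \eqref{e:delta}, multiplication by $\Delta$ is the transpose $R^K\to S/I$ of the surjection $S/I\to R^K$ with kernel $(y)$. So it is injective, and its image is the orthogonal of $(y)$. The same holds for $S/\check I$ and $(x)$.

If $A\in(y)$, then the second term in the expression \eqref{e:b0} for $\langle Ag\rangle$ vanishes. The conditions for these $A$ therefore say that $g\equiv q_1\Delta$ modulo $I$, for a unique $q_1\in R^K_\eps$. Likewise those for $A\in(x)$ say that $g\equiv q_2\Delta$ modulo $\check I$. For arbitrary $A$ we then have $\langle Ag\rangle=\Res[\bar A(aq_1+b'q_2)/\bar P]$, so the remaining condition is $aq_1+b'q_2=0$. This proves the first assertion and the uniqueness of $q$.

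The sequence
$$
0\to C\otimes K\to(S/I)_d\oplus(S/\check I)_d\to R^K_d\to0,
$$
in which the last map is the difference of the projections, is exact for $K=\C$ by Lemma \ref{l:T}. For $K=\O$ it is a complex of finite free modules, hence it is split exact, and so it is exact for every $K$. The pair $(b'q\Delta,-aq\Delta)$ maps to $\tau q\bar\Delta$, which gives the last assertion.
\end{proof}

\begin{lemm}\label{l:quad}
Let the type of $g\in S_d\otimes K$ be represented by $q\in K[z]_\eps$. For $B$ of degree $\sigma-d-2$ and $\sigma-d-1$ respectively, we have
$$
\langle x_iy_jBg^2\rangle=ab'\tau\Res\Big[\frac{\bar B\,q^2\,\bar Q^*_{ji}}{\bar P}\Big],\qquad
\langle w_lBg^2\rangle=-ab'\tau\Res\Big[\frac{\bar B\,q^2\,\bar\Delta}{\bar P^{(l)}}\Big].
$$
\end{lemm}
\begin{proof}
Put $q_1=b'q$ and $q_2=-aq$. Then $aq_1+b'q_2=0$ and $aq_1^2+b'q_2^2=ab'\tau q^2$. On $\Pi$ we have $(g-q_1\Delta)^2\in(F,P)^2$, that is,
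\begin{equation}\label{e:sq}
g^2\equiv q_1\Delta\,(2g-q_1\Delta)\pmod{(F,P)^2}.
\end{equation}
The ideal $(F,P)^2$ is contained in $(F^{(i)},P)$ and in $(F,P^{(l)})$. Modulo $(F^{(i)},P)$ we have $y_j\Delta=\sum_rQ^*_{jr}F_r\equiv Q^*_{ji}F_i$ and $F_ig\equiv F_iq_1\Delta$, whence
$$
y_jg^2\equiv q_1^2\,Q^*_{ji}\,F_i\,\Delta .
$$
By \eqref{e:delta}, the first residue in the expression \eqref{e:b1} for $\langle x_iy_jBg^2\rangle$ is $\Res[\bar Bq_1^2\bar Q^*_{ji}/\bar P]$. Since $x_i\Delta=\sum_r\check F_rQ^*_{ri}$, the second residue is the same with $q_2$ in place of $q_1$. This proves the first formula.

By \eqref{e:sq}, its analogue on $\check\Pi$, and \eqref{e:delta}, the two residues in the expression \eqref{e:b2} for $\langle w_lBg^2\rangle$ are $\Res[\bar Bq_r(2\bar g-q_r\bar\Delta)/\bar P^{(l)}]$, $r=1,2$. The terms containing $\bar g$ cancel, and we get the second formula.
\end{proof}

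\section{The normal cone and the proof of Theorem \ref{t:main}}
Item 1 follows from \eqref{e:tan}, Lemma \ref{l:T}, and Lemma \ref{l:lin} with $K=\C$. In this section we prove items 2 and 3. Item 4 is proved in \S\ref{s:det}.

\begin{proof}[Proof of item 2]
Let $t\in\cT$. The complete intersection $\{\check F=w=0\}\subset X_t$ has pure dimension $k$ and contains $\Pi$. By \eqref{e:delta}, $Q$ is invertible at the generic point of $\Pi$, so $\Pi$ has multiplicity one. Let $Z'$ be the residual cycle. At the generic point of each of its components we have $x\neq0$ and $x^{\sf t}Q=0$, hence $\Delta=0$. Thus $Z'$ lies in all the hypersurfaces $f_t-q\Delta=0$.

We have $f_t=\sum y_j\check F_j+\sum w_lP_l$. The section of $X_t$ by the $k$ equations $\check F_1,\dots,\check F_{j-1},y_{j+1},\dots,y_c,w$ is given by $y_j\check F_j=0$, and its class is a multiple of $[Z_\infty]$. So we can pass from $\check\Pi$ to $\{\check F=w=0\}$ in $c$ steps, each of which changes the sign of the class modulo $[Z_\infty]$. As $\tau=0$, this gives
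$$
[Z']\equiv(-1)^c[\check\Pi]-[\Pi]=-\delta/a \pmod{[Z_\infty]}.
$$
Hence the transport of $\delta$ to $f_t-q\Delta=0$ is algebraic. Let $q$ run through a subspace of $\C[z]_\eps$ which maps isomorphically to $R_\eps$. The tangent vector $q\Delta$ has type $q/b'$. So these hypersurfaces form a smooth germ in $V_\delta$ with tangent space $\TS V_\delta$, and this germ is $V_\delta$.
\end{proof}

Let $\mathfrak c\subset\O_{V_\delta,0}$ be the ideal of $\cT$. The ring of the normal cone of $\cT$ in $V_\delta$ is the graded $\O$-algebra $\Gamma:=\bigoplus_j\mathfrak c^j/\mathfrak c^{j+1}$. The map $(t,g)\mapsto f_t-g$ identifies $\cT\times(C,0)$ with $(\T,0)$, and it gives a tautological element $g\in C\otimes\Gamma_1$.

\begin{prop}\label{p:cone}
The tautological element has a type $q\in R^\Gamma_\eps$. The coordinates of $q$ lie in $\Gamma_1$ and generate $\Gamma$ over $\O$, and the linear relations among them are generated by the equation $\tau q\bar\Delta=0$ in $R^\Gamma$. Moreover, for all $i,j,l$ we have
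\begin{equation}\label{e:cone}
\tau q^2\bar Q^*_{ji}\in(\bar P),\qquad \tau q^2\bar\Delta\in(\bar P^{(l)})\qquad\text{in }\Gamma[z].
\end{equation}
\end{prop}
\begin{proof}
By \eqref{e:taylor}, the ideal of $V_\delta$ is generated by the series
$$
E_A:=\langle Ag\rangle+\tfrac12\langle Ag^2\rangle+\cdots,\qquad\deg A\leq\sigma-d .
$$
The ring $\Gamma$ is the quotient of $\O\otimes{\rm Sym}\,C^\vee$ by the initial forms in $g$ of the elements of this ideal. The linear relations are generated by the $\langle Ag\rangle$ with $A\in S_{\sigma-d}$, because $\langle Ag\rangle$ vanishes identically for $A$ of smaller degree. Lemma \ref{l:lin}, which holds over every $\O$-algebra, identifies the solutions of these relations linearly with those of $\tau q\bar\Delta=0$. This proves the first two sentences.

If $A=x_iy_jB$ or $A=w_lB$ has degree $\sigma-d$, then $\langle Ag\rangle$ vanishes identically by \eqref{e:b0}. Hence $\langle Ag^2\rangle=0$ in $\Gamma$, and \eqref{e:cone} follows from Lemma \ref{l:quad} and duality. If the degree of $B$ is negative, then the corresponding assertion in \eqref{e:cone} is automatic, since the quotient ring is zero in the degree concerned.
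\end{proof}

\begin{proof}[Proof of item 3]
Let $\mathcal N$ be the germ on the right hand side, let $K$ be its local ring, and let $\Gamma'$ be the associated graded ring of $K$ for the ideal of $\cT$. The equations of $\mathcal N$ are homogeneous in $q$, so $\Gamma'$ is the polynomial ring over $\O$ in the coordinates of $q$ modulo these equations. Since $d\geq6$, the ideal $(\bar P)$ is zero in degrees $2$ and $4$. As $\tau\neq0$, Proposition \ref{p:cone} gives $q^2=0$ in $\Gamma[z]$, and hence a surjection $\Gamma'\to\Gamma$.

We now construct a morphism $\mathcal N\to V_\delta$. In $K[z]$ we have $q^2=0$ and
$$
q\bar Q=\sum\ell_l\bar P_l
$$
with linear forms $\ell_l$. By \eqref{e:syz} these are unique, and they vanish along $\cT$. Multiplying this identity by $q$ and using \eqref{e:syz}, we get $q\ell_l=0$. Multiplying it by $\ell_j$, we then get $\ell_j\ell_l=0$. So the ideal of $S\otimes K$ generated by the polynomials $q,\ell_1,\dots,\ell_{m+1}$ has square zero. Put
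$$
h:=qQ-\sum\ell_lP_l,\qquad g:=b'\,h|_{x=w=0}-a\,h|_{y=w=0}.
$$
Since $\bar h=0$, the polynomial $g$ has type $q$. It lies in the above ideal, so $g^2=0$. By \eqref{e:taylor} and Lemma \ref{l:lin}, all the equations of $V_\delta$ vanish on the family $f_t-g$. This family defines a morphism $\psi:\mathcal N\to V_\delta$ which is the identity on $\cT$.

A tangent vector $(\dot t,\dot q)$ is sent to a vector of type $-\dot q$, so $\psi$ is injective on tangent spaces. Hence $\psi^*:\O_{V_\delta,0}\to K$ is surjective, and it induces a surjection $\Gamma\to\Gamma'$. The composite $\Gamma'\to\Gamma\to\Gamma'$ is a surjective endomorphism of a Noetherian ring, and is therefore bijective. Thus $\Gamma\to\Gamma'$ is injective, and by Krull's intersection theorem so is $\psi^*$. So $\psi$ is an isomorphism. The underlying variety of $\mathcal N$ is $\cT$, along which $\delta_t$ is algebraic.
\end{proof}

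\section{Determinantal algebraic cycles}\label{s:det}
In this section $c=2$, $a=b$ and $d\in\{3,4\}$. Thus $\tau\neq0$, $\eps=4-d$ and $R_\eps=\C[z]_\eps$. Let $\mathfrak b\subset\O$ be the ideal generated by the coefficients of $\bar Q_t$. If $\bar Q=0$ at $t=0$, then $\mathfrak b$ defines a smooth germ $\cT_0\subset\cT$. Otherwise $\mathfrak b=\O$.

\begin{prop}\label{p:det}
Assume that $\bar Q=0$ at $t=0$. There is a smooth germ $W$ of dimension $\dim\cT_0+\dim R_\eps$ such that $\cT_0\subset W\subset V_\delta$, $\TS W+\TS\cT=\TS V_\delta$, and $\delta_t$ is algebraic for all $t\in W$.
\end{prop}
\begin{proof}
We expand a determinant around a matrix of linear forms with zero determinant. This device is familiar from the study of orbit closures, see for instance \cite{HL}. Let
$$
M:=\begin{pmatrix}y_2&0&x_2&0\\-y_1&0&0&x_2\\0&y_2&-x_1&0\\0&-y_1&0&-x_1\end{pmatrix},\qquad
\xi:=\begin{pmatrix}-x_2\\x_1\\y_2\\-y_1\end{pmatrix},
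$$
and $\mu:=(x_1y_1,x_1y_2,x_2y_1,x_2y_2)$. Then $M\xi=0$, $\mu M=0$, and the adjugate of $M$ is $\xi\mu$. For $t\in\cT_0$ the entries of $Q$ lie in $(x,y)$. So there is a $4\times4$ matrix $N$ with entries in $\C[x,y,z]_{d-3}$, holomorphic in $t$, such that $N\xi=(Q_{11},Q_{12},Q_{21},Q_{22})^{\sf t}$. For $q\in\C[z]_\eps$ the matrix $M+qN$ has linear entries, and
$$
\det(M+qN)=q\,\Phi(q),\qquad \Phi(q)=\Phi_0+q\Phi_1+q^2\Phi_2+q^3\Phi_3 ,
$$
where $\Phi_0=\mu N\xi=\sum x_iQ_{ij}y_j$. We will take for $W$ the family
\begin{equation}\label{e:W}
\Phi(q)+\sum w_lP_l=0,\qquad(t,q)\in\cT_0\times(\C[z]_\eps,0).
\end{equation}

\emph{The cycle.} We work in $\{w=0\}\cong\P^{k+2}$. Let $J_q$ be the ideal of maximal minors of the last three columns of $M+qN$. It contains $q\Phi(q)$. Let $Z_q$ be the scheme defined by $J_q$ and $\Phi(q)$. It lies in the hypersurface \eqref{e:W}.

We have $J_0=x_2\cdot(x_iy_j)_{i,j}$. The derivatives $\partial_{x_1}\Phi_0|_\Pi=F_1|_\Pi$ and $\partial_{y_1}\Phi_0|_{\check\Pi}=\check F_1|_{\check\Pi}$ are nonzero. Hence $x_2$ does not divide $\Phi_0$, and $\{\Phi_0=0\}$ is smooth at the generic points of $\Pi$ and $\check\Pi$. So $Z_0$ has dimension $k$, and its fundamental cycle is
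$$
\{\Phi_0=x_2=0\}+\Pi+\check\Pi,
$$
of degree $d+2$. By semicontinuity $\dim Z_q\leq k$ for all $(t,q)$ near the origin.

We claim that for $q\neq0$ the scheme $Z_q$ also has dimension $k$ and degree $d+2$. By the Hilbert--Burch theorem, the scheme $D_q$ defined by $J_q$ has pure dimension $k$ and degree $6$ as soon as $\dim D_q\leq k$. If $d=4$, then $q$ is a number and $Z_q=D_q$, which proves the claim. If $d=3$, then $q$ is a linear form in $z$, and $Z_q=D_q$ outside $\{q=0\}$. Since $J_q+(q)=J_0+(q)$, the set $D_q\cap\{q=0\}$ is the union of $\{q=x_2=0\}$ and a set of dimension less than $k$. At the generic point of $\{q=x_2=0\}$ the polynomial $\Phi(q)$ is a unit, because $\Phi_0\in\C[x,y]$ is prime to $x_2$. So there $J_q=(q,x_2)$ and $Z_q$ is empty. Hence $\deg Z_q=6-1$, and the claim follows.

For fixed small $(t,q)$, the schemes $Z_{sq}$ with $|s|\leq1$ are thus the fibres of a projective family, and they all have the same dimension and degree. The flat limit at any $s$ is a subscheme of $Z_{sq}$ of that dimension and degree, so it has the same fundamental cycle. Therefore $[Z_q]$ is the parallel transport of $[Z_\infty]+[\Pi]+[\check\Pi]$. So $\delta$ remains algebraic in the family \eqref{e:W}, and this family maps to $V_\delta$.

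\emph{The tangent space.} View the last two columns $N_3,N_4$ of $N$ as $2\times2$ matrices, with the entries in the order $11,12,21,22$. On $\Pi$ we have $Q=y_2N_3-y_1N_4$. Hence $F=Q'y$ on $\Pi$, where $Q'$ has the columns $-N_4y$ and $N_3y$. On $\Pi$ the last two columns of $M$ vanish. If $M_1,M_2$ are the first two, then on $\Pi$
$$
\Phi_1=\det(M_1,M_2,N_3,N_4)=\pm\det(N_3y,N_4y)=\pm\det Q'.
$$
To see the middle equality, replace the rows $r_1$ and $r_3$ with $y_1r_1+y_2r_2$ and $y_1r_3+y_2r_4$. The first equality in \eqref{e:delta} holds for $\det Q'$ as well as for $\Delta$, so duality gives $\Phi_1\equiv\pm\Delta$ modulo $I$. Thus the tangent vector $q\Phi_1\in\TS V_\delta$ has type $\pm q/b'$. By Lemma \ref{l:lin}, the family \eqref{e:W} is an embedding, and its image $W$ has the required properties.
\end{proof}

We now choose coordinates adapted to $W$. Assume that $\bar\Delta\in(\bar P)$ at $t=0$, so that $\TS V_\delta/\TS\cT\cong\C[z]_\eps$. Let $\Sigma$ be a smooth germ containing $V_\delta$ with $\TS\Sigma=\TS V_\delta$, and let $\pi:\Sigma\to\cT$ be a holomorphic retraction. If $\bar Q=0$ at $t=0$, then $\cT$ and $W$ meet transversally in $\Sigma$ along $\cT_0$, and we choose $\pi$ so that $\pi^{-1}(\cT_0)=W$. Lift the coordinates of the element $q$ of Proposition \ref{p:cone} to functions on $\Sigma$ which vanish on $\cT$, and let $\mathfrak q$ be the ideal that they generate. Then $(\pi,q)$ identifies $\Sigma$ with $\cT\times(\C[z]_\eps,0)$.

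Let $\mathcal J$ be the ideal of $V_\delta$ in $\Sigma$. We have $\mathcal J\subset\mathfrak b\O_\Sigma$, either trivially or because $W\subset V_\delta$. Let $\varphi\in\mathfrak q^2\mathfrak b$ be a coordinate of the class of $q^2\bar Q_{ij}$ modulo $(\bar P)$. The entries of $Q^*$ are those of $Q$ up to sign and order, so \eqref{e:cone} says that $\varphi\in\mathcal J+\mathfrak q^3$. Since $\mathfrak q^3\cap\mathfrak b\O_\Sigma=\mathfrak q^3\mathfrak b$, we conclude that
\begin{equation}\label{e:key}
\varphi\in\mathcal J+\mathfrak q^3\mathfrak b .
\end{equation}

\begin{proof}[Proof of item 4 of Theorem \ref{t:main}]
If $\bar\Delta\notin(\bar P)$ at $t=0$, then both sides are equal to $\cT$, by item 1. Otherwise we use the coordinates above. For $d=4$ the ideal $(\bar P)$ is zero in degree two, so the functions $\varphi$ generate $q^2\mathfrak b$. By \eqref{e:key} and Nakayama's lemma, $q^2\mathfrak b\subset\mathcal J$. Every element of $\mathcal J$ is a series in $q$ with no constant term and with coefficients in $\mathfrak b$. Hence $\mathcal J$ is generated by $q^2\mathfrak b$ and the linear terms of its elements. By Proposition \ref{p:cone}, these linear terms are generated by the coordinates of $q\bar\Delta$ modulo $(\bar P)$. This gives the isomorphism. The underlying variety is $\cT$ or $\cT\cup W$, and $\delta_t$ is algebraic on both pieces.
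\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vhc}]
If $d\geq6$, then $\eps<0$ or $c=1$, and items 1, 2 and 3 cover all $a,b$. If $n\leq4$ and $d\leq5$, then the Hodge conjecture itself holds, by the Lefschetz $(1,1)$ theorem and by the theorem of Conte and Murre \cite{CM} for fourfolds covered by rational curves. If $a=b$, then $\tau=0$ for odd $c$, and the cases with $c$ even and $\eps\geq0$ are $(d,c)=(4,2)$ and $(3,2)$. The first is item 4 and the second is excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:comp}]
Consider the first part. For $n=2$ there is only one variable $z$, so $\dim R_2=1$ and $R_d=0$, and item 3 gives the assertion. Let $n\geq4$. For $\bar P_l=z_l^{d-1}$ and $\bar Q=z_1^{d-4}z_2^2$, as in the example of \cite{K2}, multiplication by $\bar Q$ is injective on $R_2$. Hence it is injective for general $t\in\cT$. So $V_\delta$ is irreducible and generically reduced. It then has an embedded component through $0$ if and only if it differs from $\cT$, and we apply item 1. The second part follows from item 4, since $\bar Q$ has $2k(k-1)$ coefficients.
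\end{proof}

\section{Hypersurfaces of low degree}\label{s:low}
The cases which are not settled by Theorem \ref{t:main} have $d\leq5$ and $\tau\neq0$. For them we prove the following.

\begin{theo}\label{t:low}
Assume that $\tau\neq0$.
\begin{enumerate}
\item If no $q\in\C[z]_\eps\setminus(\bar P)$ satisfies
\begin{equation}\label{e:bad}
q\det\bar Q\in(\bar P),\qquad q^2\bar Q^*_{ij}\in(\bar P)\ \text{ for all }i,j,\qquad q^2\det\bar Q\in(\bar P)^2,
\end{equation}
then the underlying variety of $V_\delta$ is $\cT$, and the variational Hodge conjecture holds for $\delta$ at $X$.
\item Let $d=3$, $c=2$ and $a=b$. If $(\bar P)$ contains no product $\ell^2\ell'$ of nonzero linear forms, then the variational Hodge conjecture holds for $\delta$ at $X$.
\item Let $d\leq5$ and $c=1$. The Fermat variety contains a pair $\Pi,\check\Pi$ for which the underlying variety of $V_\delta$ is strictly larger than $\cT$.
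\end{enumerate}
\end{theo}

For quintics, a solution of \eqref{e:bad} exists only if $\bar Q=0$ and a nonzero linear combination of the $\bar P_l$ is a square. For $d=3$, $c=2$ and $n\geq6$ there is no solution when $X$ is general. Indeed, this condition is Zariski open. For $\bar P_l=z_l^2$ and $\bar Q={\rm diag}(z_1,z_2)$, and any $q\neq0$, the form $q^2z_1z_2$ contains a monomial $z_l^2z_1z_2\notin(\bar P)^2$.

\begin{proof}
1. A point of the cone ${\rm Spec}(\Gamma\otimes_\O\C)$ gives an element $q\in R_\eps$ satisfying the relations of Proposition \ref{p:cone}. As $(\bar P)/(\bar P)^2$ is a free $R$-module on the $\bar P_l$, these relations imply \eqref{e:bad}. So $q=0$, and the cone is a single point. By Nakayama's lemma $\Gamma_j=0$ for large $j$, and so $\mathfrak c$ is nilpotent.

2. If $\bar Q\neq0$, this follows from the first part. If $\bar Q=0$, we use the coordinates of \S\ref{s:det} and fix norms on the vector spaces involved. Let $\nu(t,q)$ be the norm of the class of the matrix $q^2\bar Q_t$ modulo $(\bar P_t)$. By \eqref{e:key}, $\nu\leq c_1\|q\|^3\|\bar Q_t\|$ on $V_\delta$ near $0$. By the hypothesis and compactness, $\nu\geq c_2\|q\|^2\|\bar Q_t\|$ near $0$, with $c_2>0$. So every point of $V_\delta$ near $0$ has $q=0$ or $\bar Q_t=0$. It therefore lies in $\cT\cup W$, where $\delta_t$ is algebraic.

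3. Split the Fermat polynomial into $k+1$ binomials. Let $x,y$ be two linear factors of the first, and let each $w_l$ be a linear factor of one of the others. Then $\bar Q=0$. We will find a curve in $V_\delta$ whose tangent vector at $0$ is not in $\TS\cT$.

Let first $(n,d)=(4,3)$ or $(2,4)$. Then $V_\delta$ is given by a single equation, $\cT$ has codimension two, and $\dim R_2=1$. By item 1 of Theorem \ref{t:main}, $V_\delta$ is a smooth hypersurface, and the curve exists.

Let $(n,d)=(2,5)$. The equations of $V_\delta$ are $E_x,E_y,E_z,E_w$, and $E_w$ has no linear term in $g$. The germ $\cT$ has codimension four and $\TS V_\delta$ has codimension three. So $E_x,E_y,E_z$ define a smooth germ $\Sigma$, in which $\cT$ is a hypersurface $s=0$, and $E_w|_\Sigma=s^2E'$. Write $\bar Q_t=\theta(t)z^3$. The normal direction of $\cT$ in $\Sigma$ has as its type a unit times $z^2$. By the second formula of Lemma \ref{l:quad}, the restriction of $E'$ to $\cT$ is a unit times $\theta$. Since $\theta$ is a coordinate on $\cT$ vanishing at $0$, the germ $\{E'=0\}\subset V_\delta$ is smooth and transversal to $\cT$ in $\Sigma$. It contains the required curve.

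For larger $n$ write $f=f'+f''$, where $f'$ is one of the three Fermat polynomials just treated and $f''$ involves the remaining variables. Both linear cycles are joins of linear cycles in $\{f'=0\}$ with a fixed linear subspace $\Lambda\subset\{f''=0\}$. Let $f'_s$ be the curve found above. The join with $\Lambda$ is a family of algebraic correspondences from $\{f'_s=0\}$ to $\{f'_s+f''=0\}$. It commutes with parallel transport and preserves Hodge cycles, so $f'_s+f''$ lies in $V_\delta$. Its tangent vector is not in $I\cap\check I$, as one sees by setting the new variables equal to zero.
\end{proof}

\end{document}
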